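\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Optimal recovery of qubit entanglement in a spin-bath with a drive of bounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One and two qubits coupled to Ising spin-baths are studied under a transverse field whose amplitude and frequency vary arbitrarily in time, with Rabi frequency at most $\omega_1$. For a Bell-state shared between two large baths of width $\sigma$, the smallest possible loss of concurrence at a late time $T$ is shown to be $\exp\{-[1+o(1)]L\}$, where $L=[3\pi\omega_1^2T/(16\sqrt2\,\sigma)]^{2/3}$. A non-perturbative sum rule shows that no drive does better, and an explicit pair of nonlinear frequency sweeps attains the limit. The same law governs the purity and the storage of a single qubit, while the best spin inversion has the exponent $2^{2/3}L$. The results hold for partially polarized baths and for arbitrary couplings $g_k$, as long as $T\max|g_k|$ stays a fixed amount below $2\pi$. This threshold cannot be raised.
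\end{abstract}
\maketitle

\section{Introduction}

A spin qubit in a solid is surrounded by nuclear spins, whose field is random but changes very slowly. In a strong static magnetic field the coupling is well described by an Ising interaction. Rao \cite{rao} solved this model for one and two qubits in a transverse field rotating at a fixed frequency. The Rabi oscillations decay as a power law, as also observed in quantum dots \cite{koppens}, and Ref.~\cite{rao} found that tuning the frequency slows the loss of entanglement. Instantaneous echo pulses do much more \cite{bragar}, and would cancel a static bath completely. The strength of the drive is therefore what limits the control, and one would like to know how much entanglement a given strength can save.

Much is known about drives of bounded strength. They can decouple a qubit to first order \cite{violaknill} and to any higher order \cite{klv}. The sequences of Genov \emph{et al.} \cite{genov} do so with a number of pulses linear in the order. A continuum of detunings can be steered to any accuracy in a long enough time \cite{likhaneja,robin}. Less is known about optimality. The fastest pulses have been found for cancellation at low orders \cite{zeng}, most recently for whole classes of errors at first order \cite{balada}, and the limits of broadband pulses have been explored numerically \cite{kobzar}. Inverse scattering gives the least energy needed for a prescribed flip-angle profile \cite{epstein,magland}, but that formula does not use the phases on which entanglement depends. Khodjasteh, Erd\'elyi and Viola \cite{kev} used complex analysis to obtain a non-perturbative limit for ideal pulses with a minimum spacing. Their bound vanishes for a static bath, and they raised the question of continuous controls. To our knowledge the best error attainable with bounded amplitude has not been determined, even in its scaling with time.

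In this work we determine it at long times, including the constant in the exponent. The main new step is a sum rule for the distance between the propagator and any fixed rotation. It is stronger by a factor of two than the sum rule for inversion, and this factor makes it sharp. The protocol that attains it has known ingredients. Two identical adiabatic sweeps refocus a spin \cite{conolly}, the sweep rate can be shaped to set the adiabaticity at each detuning \cite{tannus}, and exponentially small transition amplitudes can be computed in complex time \cite{joye}. We find the optimal shape and prove the error estimate it requires.

\section{Model}

We take the Hamiltonian of Ref.~\cite{rao} with a general drive ($\hbar=1$),
\begin{eqnarray}
\mathcal H&=&\sum_i\left[\omega_0S^z_i+\Omega_i(t)\left(S^x_i\cos\phi_i(t)+S^y_i\sin\phi_i(t)\right)\right]\nonumber\\
&&+J\vec S_1\cdot\vec S_2+\sum_{ik}g_{ik}S^z_iI^z_k .
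\end{eqnarray}
The functions $\Omega_i$ and $\phi_i$ are measurable, and the only constraint is $0\le\Omega_i\le\omega_1$. Each of the $N$ bath-spins starts independently in the state $\frac12+P_BI^z_k$, with $|P_B|<1$, uncorrelated with the qubits.

Consider one qubit. The $I^z_k$ are conserved, so $\sum_kg_kI^z_k$ acts as a static random field. We absorb its mean into $\omega_0$ and call the remainder $\delta$. Its variance is $\sigma^2=\frac14(1-P_B^2)\sum_kg_k^2$, and $\langle\cdots\rangle$ denotes the average over $\delta$. In the frame rotating at $\omega_0$ the qubit evolves under
\begin{equation}
\label{ham}
H_\delta(t)=\frac12\begin{pmatrix}\delta&\overline{q(t)}\\ q(t)&-\delta\end{pmatrix},\qquad |q(t)|\le\omega_1 .
\end{equation}
If $U_\delta\in SU(2)$ is the propagator up to time $T$, the reduced state is $\langle U_\delta\rho_S(0)U_\delta^\dagger\rangle$. A rotation that does not depend on $\delta$ causes no decoherence. We therefore measure the error by
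\begin{equation}
\label{eps}
\varepsilon=\min_{W\in SU(2)}\left\langle1-\tfrac14|{\rm Tr}\,W^\dagger U_\delta|^2\right\rangle .
\end{equation}
The probability of the transition $|\!\uparrow\rangle\to|\!\downarrow\rangle$ is $P_\downarrow=1-\langle|(U_\delta)_{11}|^2\rangle$.

We let $T\to\infty$ with $\omega_1$, $\sigma$ and $P_B$ fixed. The couplings are arbitrary and may depend on $T$, subject to
\begin{equation}
\label{theta}
T\max_k|g_k|\le\theta
\end{equation}
for a fixed $\theta<2\pi$. For equal couplings this means that $N$ is at least a certain constant times $(\sigma T)^2$. We also allow the limit $N=\infty$, where $\delta$ is Gaussian and $\theta>0$ can be chosen freely. All error terms are uniform in the couplings and in the drive. Define
\begin{equation}
\label{L}
L=\left(\frac{3\pi\omega_1^2T}{16\sqrt2\,\sigma}\right)^{2/3},\qquad B=\sigma\sqrt{2L}.
\end{equation}

In Sec.~III we prove that
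\begin{eqnarray}
\inf_q\ \varepsilon&=&e^{-[1+o(1)]L},\label{main1}\\
\inf_q\ (1-P_\downarrow)&=&e^{-[2^{2/3}+o(1)]L}.\label{main2}
\end{eqnarray}
In Sec.~IV we turn to two qubits. We show that Eq.~(\ref{main1}) also gives the least loss of concurrence and purity in separate baths, and we obtain two-sided bounds for a common bath.

From now on we use units with $\sigma=1$, so that $L\propto T^{2/3}$ and $B\propto T^{1/3}$. The constant in Eq.~(\ref{L}) is such that, for $c>0$,
\begin{equation}
\label{area}
\int_{-\sqrt cB}^{\sqrt cB}\left(cL-\frac{\delta^2}2\right)d\delta=c^{3/2}\,\frac\pi4\,\omega_1^2T .
\end{equation}
Only two properties of the bath are needed. For every fixed $K$, uniformly in $|x|\le KB$,
\begin{eqnarray}
{\rm Prob}(|\delta|\ge|x|)&\le&e^{-x^2/2+o(L)},\label{tail}\\
{\rm Prob}\left(|\delta-x|\le\frac\theta{2T}\right)&\ge&e^{-x^2/2-o(L)}.\label{mass}
\end{eqnarray}
They are immediate for a Gaussian field, and are derived for finite baths in Appendix A.

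\section{Single spin dynamics and optimal refocusing}

Write $U_\delta=\xi_0-2i\vec\xi\cdot\vec S$, where $\xi=(\xi_0,\vec\xi)$ is a real unit four-vector. Then $\frac12{\rm Tr}\,W^\dagger U_\delta$ is the scalar product of the four-vectors of $W$ and $U_\delta$. Hence
\begin{equation}
\label{eig}
\varepsilon=1-\lambda_{\max}\left(\langle\xi\xi^{\sf T}\rangle\right).
\end{equation}
We begin with the simplest drive and then treat all drives together.

\subsection{Fixed frequency}

Let $q=\omega_1e^{i\nu t}$ and let $\delta$ be Gaussian. Up to a rotation independent of $\delta$, we have $\xi=(\cos\frac12\Lambda T,\ \hat n\sin\frac12\Lambda T)$, where $\hat n$ is a unit vector and $\Lambda\hat n=(\omega_1,0,\delta-\nu)$. The Rabi frequency $\Lambda$ has a probability density, so the oscillating terms average to zero by the Riemann--Lebesgue lemma. Thus $\langle\xi\xi^{\sf T}\rangle$ tends to a block-diagonal matrix with blocks $\frac12$ and $\frac12\langle\hat n\hat n^{\sf T}\rangle$, and
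\begin{equation}
\label{fixed}
\varepsilon\to\tfrac12
\end{equation}
for every $\nu$. Tuning a fixed frequency can only delay this limit.

\subsection{Arbitrary drive}

The propagator $U_z$ is an entire function of the complex detuning $z$. The anti-Hermitian part of $H_z$ has norm $|{\rm Im}\,z|/2$. Over any interval of length $\tau$, therefore,
\begin{equation}
\label{type}
\|U_z^{\pm1}\|\le e^{\tau|{\rm Im}\,z|/2},
\end{equation}
where $\|\cdot\|$ is the operator norm.

A bounded drive cannot reduce this growth by much. Consider more generally
\begin{equation}
\label{sys}
i\frac d{dt}\begin{pmatrix}u\\v\end{pmatrix}=\frac12\begin{pmatrix}D&p\\q&-D\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},
\end{equation}
with time-dependent coefficients obeying $|p|,|q|\le A$ and ${\rm Im}\,D\ge y>A$. Put $\kappa=\sqrt{y^2-A^2}$ and $r_*=A/(y+\kappa)$. The ratio $r=v/u$ satisfies
\begin{equation}
\label{ric}
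\dot r=iDr-\tfrac i2(q-pr^2),
\end{equation}
so that
\[
\frac{d|r|}{dt}\le-y|r|+\frac A2(1+|r|^2)=\frac A2(|r|-r_*)(|r|-r_*^{-1}).
\]
For $r_*\le|r|\le1$ the right side is at most $-\frac\kappa2(|r|-r_*)$. Also $d\ln|u|/dt\ge\frac12(y-A|r|)$, and $y-Ar_*=\kappa$. It follows that if $|r(0)|\le1$, then $u$ never vanishes and
\begin{eqnarray}
|r(t)|&\le&r_*+|r(0)|e^{-\kappa t/2},\nonumber\\
|u(t)|&\ge&|u(0)|\,e^{\kappa t/2-A|r(0)|/\kappa}.\label{grow}
\end{eqnarray}
In the main text $A=\omega_1$. Taking $r(0)=0$ gives $|(U_{iy})_{11}|\ge e^{\kappa\tau/2}$ for every drive of duration $\tau$.

This growth limits how small a function can be on the real axis. Let $F$ be entire, with $|F(z)|\le e^{\tau{\rm Im}\,z/2}$ for ${\rm Im}\,z\ge0$. Then $e^{i\tau z/2}F(z)$ is bounded in the upper half-plane, and the Poisson--Jensen inequality gives
\begin{equation}
\label{poisson}
\frac1\pi\int_{-\infty}^\infty\frac{y\,d\delta}{\delta^2+y^2}\ln\frac1{|F(\delta)|}\le\frac{y\tau}2-\ln|F(iy)| .
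\end{equation}
The integrand is non-negative. For $F=(U_z)_{11}$ the right side is at most $(y-\kappa)T/2\le\omega_1^2T/(4\kappa)$. We choose $y=T^{2/3}$, so that $B\ll y\ll T$, and obtain for fixed $K$
\begin{equation}
\label{sum1}
\int_{-KB}^{KB}\ln\frac1{|(U_\delta)_{11}|^2}\,d\delta\le[1+o(1)]\,\frac\pi2\,\omega_1^2T .
\end{equation}
This is a form of the known energy inequality of inverse scattering \cite{epstein,magland}.

Closeness to a fixed rotation $W$ is more costly. To see this, cut the evolution into a first part of duration $T_1$ and a second of duration $T_2$, so that $U_z=U^{(2)}_zU^{(1)}_z$. Assume $\kappa T\ge2\ln2$ and choose
\[
T_1=\frac{\kappa T-2\ln2}{y+\kappa},\qquad T_2=\frac{yT+2\ln2}{y+\kappa}.
\]
Then $0\le T_1<T_2$ and $e^{\kappa T_2/2}=2e^{yT_1/2}$. Now take
\begin{equation}
F(z)=\tfrac12\left[U^{(2)}_z-W\big(U^{(1)}_z\big)^{-1}\right]_{11}.
\end{equation}
On the real axis $U^{(1)}_\delta$ is unitary, so $|F(\delta)|\le\frac12\|U_\delta-W\|$. By Eq.~(\ref{type}), we may use Eq.~(\ref{poisson}) with $\tau=T_2$. The two terms of $F$ cannot cancel at $z=iy$, since
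\[
|F(iy)|\ge\tfrac12\left(e^{\kappa T_2/2}-e^{yT_1/2}\right)=\tfrac14e^{\kappa T_2/2}.
\]
The right side of Eq.~(\ref{poisson}) is thus at most $(y-\kappa)T_2/2+\ln4$. Using $(y+\kappa)^2\ge4y\kappa$, we have
\[
\frac{(y-\kappa)T_2}2=\frac{\omega_1^2\,(yT/2+\ln2)}{(y+\kappa)^2}\le\frac{\omega_1^2T}{8\kappa}+\ln2 .
\]
We arrive at the sum rule
\begin{equation}
\label{sumrule}
\frac1\pi\int_{-\infty}^\infty\frac{y\,d\delta}{\delta^2+y^2}\ln\frac2{\|U_\delta-W\|}\le\frac{\omega_1^2T}{8\kappa}+\ln8 .
\end{equation}
It involves no limit. It holds for every drive, every $W\in SU(2)$ and every $y>\omega_1$ with $\kappa T\ge2\ln2$. Setting $y=T^{2/3}$ again gives
\begin{equation}
\label{sum2}
\int_{-KB}^{KB}\ln\frac4{\|U_\delta-W\|^2}\,d\delta\le[1+o(1)]\,\frac\pi4\,\omega_1^2T ,
\end{equation}
which is half of the bound in Eq.~(\ref{sum1}).

\subsection{Average over the $N$ spin bath}

The sum rules concern all real $\delta$, whereas a finite bath produces only finitely many values. The following fact connects the two. Let $F$ be entire with $|F(z)|\le e^{bT|{\rm Im}\,z|}$, where $b$ is fixed and $b\theta<\pi$. If $\langle|F(\delta)|^2\rangle\le e^{-cL}$ for a fixed $c>0$, then
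\begin{equation}
\label{point}
|F(x)|^2\le e^{-cL+x^2/2+o(L)}
\end{equation}
uniformly for all real $x$ with $|x|\le KB$.

To prove it we may assume $F$ is real on the real axis, by treating $[F(z)+\overline{F(\bar z)}]/2$ and $[F(z)-\overline{F(\bar z)}]/2i$ separately. Fix $\beta>b$ with $\beta\theta<\pi$, and let
\[
G(z)=F(z)\left[\frac{\sin(z-x)}{z-x}\right]^l,\qquad l=\lfloor(\beta-b)T\rfloor .
\]
On the real axis $|G|\le|F|$, and $|G|$ attains its maximum $M\ge|F(x)|$ at some point $x_0$. If $|x_0-x|\ge2$, then $M\le2^{-l}$. This suffices, because $l$ grows linearly in $T$.

If $|x_0-x|<2$, then $x_0^2=x^2+o(L)$. By Eq.~(\ref{mass}) there is a point $x'$ within $\theta/2T$ of $x_0$ at which $F(x')^2\le e^{-cL+x^2/2+o(L)}$. Now $G$ is real, has exponential type at most $\beta T$, and is bounded by $M$ on the real axis. Every such function obeys the Bernstein--Szeg\H{o} inequality $G'^2\le(\beta T)^2(M^2-G^2)$ there \cite{boas}. So $\arccos(G/M)$ changes at a rate of at most $\beta T$, and $|G(x')|\ge M\cos(\beta\theta/2)$. The cosine is a positive constant, which proves Eq.~(\ref{point}).

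We can now bound the error from below. Suppose that $\varepsilon\le e^{-cL}$ with $c>1$, along a sequence of times tending to infinity. Let $W$ be the minimizer in Eq.~(\ref{eps}), and write $W^\dagger U_\delta=\zeta_0-2i\vec\zeta\cdot\vec S$, so that $\varepsilon=\langle|\vec\zeta|^2\rangle$. Each component $\zeta_j=i\,{\rm Tr}(S^jW^\dagger U_z)$ satisfies the hypotheses of Eq.~(\ref{point}) with $b=\frac12$, since $\theta<2\pi$.

Choose $1<c'<c$. For large $T$, Eq.~(\ref{point}) gives
\[
|\vec\zeta(\delta)|^2\le\tfrac12e^{-c'L+\delta^2/2}\le\tfrac12\qquad(|\delta|\le\sqrt{c'}B).
\]
Hence $\zeta_0$ has no zero on this interval. Replacing $W$ by $-W$ if necessary, we take it positive. Then
\[
\|U_\delta-W\|^2=2(1-\zeta_0)\le2|\vec\zeta|^2\le e^{-c'L+\delta^2/2}.
\]
By Eq.~(\ref{area}), the left side of Eq.~(\ref{sum2}) with $K=\sqrt{c'}$ is at least $c'^{3/2}\pi\omega_1^2T/4$. This is a contradiction, so $\varepsilon\ge e^{-[1+o(1)]L}$ for all drives.

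For inversion, apply Eq.~(\ref{point}) to $F=(U_z)_{11}$. If $1-P_\downarrow\le e^{-cL}$ along a sequence of times, Eqs.~(\ref{area}) and (\ref{sum1}) force $c^{3/2}\le2$. This is the lower bound in Eq.~(\ref{main2}).

The condition $\theta<2\pi$ cannot be relaxed. If all $g_k=2\pi/T$ and the drive is off, $U_\delta$ is the same for all bath states up to a sign, and $\varepsilon=0$.

\subsection{Swept frequency}

The argument above suggests that the best drive has an error of about $e^{-L+\delta^2/2}$ on $|\delta|<B$. We construct a pulse of duration $T/2$ with this profile. Let $|t|\le T/4$ and $s=4t/T$. Take $q=\Omega e^{i\varphi}$, with instantaneous frequency
\begin{equation}
\label{sweep}
\dot\varphi=\nu(t)=Bf(s),\qquad f(s)=2\sin\left(\tfrac13\arcsin s\right).
\end{equation}
The function $f$ increases from $-1$ to $1$ and obeys $s=(3f-f^3)/2$. Hence $f'=2/[3(1-f^2)]$. Since $B^3=3\pi\omega_1^2T/8$, the Landau--Zener exponent at the frequency $\nu$ is
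\begin{equation}
\label{lz}
\frac{\pi\omega_1^2}{2\dot\nu}=L-\frac{\nu^2}2 .
\end{equation}
The sweep is slowest where the bath field is most likely to lie.

To switch the field on and off, fix $0<s_0<s_1<s_2<1$ and set
\begin{equation}
\label{window}
\Omega=\omega_1\exp\left[-(s/s_1)^{2n}\right],\qquad n=\lceil\ln^2T\rceil,
\end{equation}
for $|s|\le s_2$, with $\Omega=0$ otherwise. Let $V_\delta$ be the propagator of this pulse and $a(\delta)=(V_\delta)_{11}$. We prove in Appendix B that
\begin{equation}
\label{amp}
\ln|a(\delta)|^2=-L+\frac{\delta^2}2+O(\ln^9T)
\end{equation}
uniformly for $|\delta|\le Bf(s_0)$.

Divide this range into $O(B)$ shells $j\le|\delta|<j+1$. By Eqs.~(\ref{tail}) and (\ref{amp}), each contributes at most $e^{-L+o(L)}$ to $\langle|a|^2\rangle$. Outside the range we use $|a|\le1$ and Eq.~(\ref{tail}). Altogether
\begin{equation}
\label{avg}
\langle|a|^2\rangle\le e^{-f(s_0)^2L+o(L)},
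\end{equation}
and $f(s_0)$ can be taken as close to $1$ as we wish. The same pulse designed with $2T$ in place of $T$ lasts for a time $T$ and has $2^{2/3}L$ in place of $L$. This completes the proof of Eq.~(\ref{main2}).

For storage we apply the pulse of duration $T/2$ twice, as in Ref.~\cite{conolly}. Then $U_\delta=V_\delta^2$ and $\frac12{\rm Tr}\,U_\delta=2({\rm Re}\,a)^2-1$. Whatever the phases acquired during the sweep,
\begin{equation}
\label{twice}
E(\delta)\equiv1-\tfrac14|{\rm Tr}\,U_\delta|^2\le4|a(\delta)|^2 .
\end{equation}
Thus $\varepsilon\le4\langle|a|^2\rangle$, with $W$ the identity. This completes the proof of Eq.~(\ref{main1}).

The infima do not change if the amplitude is held at $\omega_1$, as in Ref.~\cite{rao}, and only the phase is modulated. Choose $\alpha(t)$ between $0$ and the first zero of the Bessel function $J_0$, with $J_0(\alpha)=\Omega/\omega_1$. The drives $\omega_1\exp(i\varphi+i\alpha\sin kt)$ converge weakly to $\Omega e^{i\varphi}$ as $k\to\infty$. At fixed $T$ every term of the Dyson series converges, and by dominated convergence so do the averaged errors.

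\section{Two-spin dynamics and optimal entanglement recovery}

The qubits now start in a maximally entangled state $|\psi\rangle$, and $\mathcal C$ is the concurrence \cite{wootters} of their state $\rho_{12}$ at time $T$. We use three standard facts.
\begin{enumerate}
\item[(i)] $\mathcal C$ does not increase under local operations or mixtures of them.
\item[(ii)] If the matrix of $\rho_{12}$ is real in the basis $|\psi\rangle$, $-2iS^j_1|\psi\rangle$ ($j=x,y,z$), then $\mathcal C=\max(0,2\lambda_{\max}-1)$, where $\lambda_{\max}$ is its largest eigenvalue. Such a state equals its own spin flip, so this is Wootters' formula.
\item[(iii)] $\mathcal C\ge2\mathcal F-1$, where $\mathcal F=\langle\psi|\rho_{12}|\psi\rangle$. This follows from (i) and (ii) by twirling to a Werner state.
\end{enumerate}

Let both qubits be driven by the double sweep. The trace distance between $|\psi\rangle$ and the state obtained by applying $U_\delta$ to one qubit is $\sqrt{E(\delta)}$. If the qubits see the fields $\delta_1$ and $\delta_2$, the triangle inequality gives
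\begin{equation}
\label{pair}
1-\mathcal C\le2(1-\mathcal F)\le4\langle E(\delta_1)+E(\delta_2)\rangle .
\end{equation}
This holds whenever the exchange term is absent or gives only an overall phase. It does not require the two fields to be independent.

\subsection{One bath shared by both qubits}

Let $g_{1k}=g_{2k}$, let both qubits see the same drive, and let $J$ be arbitrary. The exchange term commutes with the rest of $\mathcal H$ and gives only a phase to each Bell-state. The singlet is unchanged by every drive, and $(|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle)/\sqrt2$ is unchanged if the drive is off. For the two states $(|\!\uparrow\uparrow\rangle\pm|\!\downarrow\downarrow\rangle)/\sqrt2$ we show that, if $\theta<\pi$,
\begin{equation}
\label{common}
e^{-[2^{2/3}+o(1)]L}\le\inf_q\,(1-\mathcal C)\le e^{-[1+o(1)]L}.
\end{equation}
The upper bound follows from Eqs.~(\ref{avg})--(\ref{pair}).

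Up to a phase, each of these states is obtained by applying $2\hat n\cdot\vec S_1$ to the singlet, with $\hat n\perp\hat z$. The evolution replaces $\hat n$ by $R_\delta\hat n$, where $R_\delta$ is the rotation associated with $U_\delta$. By (ii),
\[
\mathcal C=\max\left(0,\ 1-2\min_{|\hat m|=1}\langle|\hat m\times R_\delta\hat n|^2\rangle\right).
\]
Suppose $1-\mathcal C\le e^{-cL}$ along a sequence of times, with $c>c'>2^{2/3}$. The component of $R_z\hat n$ along a real unit vector $\hat e$ is $2\,{\rm Tr}(\hat e\cdot\vec S\,U_z\,\hat n\cdot\vec S\,U_z^{-1})$, which is bounded by $e^{T|{\rm Im}\,z|}$. We apply Eq.~(\ref{point}) with $b=1$ to the two components perpendicular to the best $\hat m$. As before, $\hat m\cdot R_\delta\hat n$ has a constant sign on $|\delta|\le\sqrt{c'}B$, and we take it positive. In terms of single-spin states, on this interval
\begin{eqnarray*}
|\langle-\hat m|U_\delta|\hat n\rangle|^2&=&|\langle\hat m|U_\delta|{-\hat n}\rangle|^2\\
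&=&\tfrac12(1-\hat m\cdot R_\delta\hat n)\le e^{-c'L+\delta^2/2}.
\end{eqnarray*}
Let $F$ be one of these two amplitudes, chosen so that its bra has overlap at least $1/\sqrt2$ in modulus with $|\!\uparrow\rangle$. Its ket has $|u(0)|=1/\sqrt2$ and $|r(0)|=1$. For $y=T^{2/3}$ and large $T$, Eq.~(\ref{grow}) gives
\[
|F(iy)|\ge\frac{|u(T)|\,(1-|r(T)|)}{\sqrt2}\ge\tfrac14e^{\kappa T/2}.
\]
By Eq.~(\ref{poisson}), the bound (\ref{sum1}) then holds with $F$ in place of $(U_\delta)_{11}$. This contradicts Eq.~(\ref{area}), because $c'^{3/2}>2$, and Eq.~(\ref{common}) follows.

\subsection{A separate bath for each qubit}

Let $J=0$ and let the baths be independent. Each has variance $\sigma^2$ and satisfies Eq.~(\ref{theta}) with $\theta<2\pi$. The drives $q_1$ and $q_2$ may be chosen separately.

If only the first qubit evolves, the matrix of the two-qubit state in the basis of (ii) is exactly $\langle\xi\xi^{\sf T}\rangle$. By Eq.~(\ref{eig}) its largest eigenvalue is $1-\varepsilon_1$, where $\varepsilon_1$ is the error of that qubit. The evolution of the second qubit is a mixture of local unitaries, so it increases neither the concurrence nor the purity. Therefore
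\begin{equation}
\label{upper}
\mathcal C\le\max(0,1-2\varepsilon_1),\qquad{\rm Tr}\,\rho_{12}^2\le1-\varepsilon_1 .
\end{equation}
For a Gaussian bath and any fixed frequency, Eq.~(\ref{fixed}) then gives $\mathcal C\to0$.

For general drives, Eqs.~(\ref{main1}) and (\ref{upper}) bound both losses from below. Equations (\ref{avg})--(\ref{pair}) and ${\rm Tr}\,\rho_{12}^2\ge\mathcal F^2$ bound them from above. Restoring $\sigma$, we obtain for every maximally entangled initial state
\begin{equation}
\label{main3}
\lim_{T\to\infty}\frac{-\ln\inf_{q_1,q_2}(1-\mathcal C)}{(\omega_1^2T/\sigma)^{2/3}}=\left(\frac{3\pi}{16\sqrt2}\right)^{2/3}.
\end{equation}
The same limit holds for $1-{\rm Tr}\,\rho_{12}^2$. The same sweeps serve for all these states, and they depend on the bath only through the mean and variance of its field.

\section{Conclusion}

We have optimized the driven Ising spin-bath model over all transverse fields of bounded strength. With a fixed frequency, the entanglement of two remote qubits in Gaussian baths is eventually lost. With a swept frequency it is recovered at a chosen time $T$ up to an error $e^{-[1+o(1)]L}$, and no drive improves either the power $L\propto T^{2/3}$ or its coefficient. The limit covers composite pulses, bounded-strength decoupling and numerically optimized pulses alike. It also bounds the error of every single-qubit gate, since $W$ in Eq.~(\ref{sumrule}) is arbitrary.

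The law is asymptotic and concerns the state at the final time. It assumes a bath that is static during the protocol. We have shown that the limit is attained for storage, but not for general gates. For two of the Bell-states in a common bath we have fixed the power $2/3$, but the coefficient only within a factor $2^{2/3}$. Separate baths with $J\ne0$ have not been treated.

\appendix
\section{Distribution of the bath field}

Put $h=\theta/T$. The field $\delta$ is a sum of independent centered variables, each bounded by $h$, with total variance $1$. Kolmogorov's exponential bounds \cite{stout} state the following for such sums. If $0<x\le1/h$, then
\[
{\rm Prob}(\delta>x)\le\exp\left[-\tfrac12x^2\left(1-\tfrac12xh\right)\right].
\]
For each $\gamma>0$ there are positive constants $x_\gamma$ and $c_\gamma$ such that, if $x_\gamma\le x\le c_\gamma/h$, then
\[
{\rm Prob}(\delta>x)\ge\exp\left[-\tfrac12x^2(1+\gamma)\right].
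\]
For $x\le KB$ we have $xh\to0$. Using monotonicity for $x<x_\gamma$, and taking $\gamma$ arbitrarily small, we get
\begin{equation}
\label{md}
{\rm Prob}(\pm\delta\ge x)=e^{-x^2/2+o(L)}
\end{equation}
uniformly for $0\le x\le KB$. This gives Eq.~(\ref{tail}).

For Eq.~(\ref{mass}), divide the spins into blocks. Each spin with $|g_k|>T^{-2}$ forms its own block. The others are grouped so that each block has $\sum g_k^2\le2T^{-4}$, and all but at most one have $\sum g_k^2\ge T^{-4}$. The total $\sum_kg_k^2$ is fixed, so there are $Q=O(T^4)$ blocks.

Draw two independent bath configurations, and change the first into the second one block at a time. This gives fields $\delta^{(0)},\dots,\delta^{(Q)}$, each distributed as $\delta$, with the first and last independent. A single spin changes the field by at most $h$. By Hoeffding's inequality \cite{hoeffding}, a block of weakly coupled spins changes it by more than $h$ with probability at most $2\exp[-h^2/(2\sum g_k^2)]\le2e^{-\theta^2T^2/4}$.

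If $\delta^{(0)}\le x\le\delta^{(Q)}$ and no step exceeds $h$, then some $\delta^{(j)}$ lies within $h/2$ of $x$. Therefore
\begin{eqnarray*}
&&{\rm Prob}(\delta\le x)\,{\rm Prob}(\delta\ge x)\\
&&\quad\le(Q+1)\,{\rm Prob}(|\delta-x|\le h/2)+2Qe^{-\theta^2T^2/4}.
\end{eqnarray*}
By Eq.~(\ref{md}), used at $|x|$ and at $0$, the left side is at least $e^{-x^2/2-o(L)}$. The last term is negligible in comparison, and $\ln(Q+1)=o(L)$. This proves Eq.~(\ref{mass}).

\section{Transition amplitude for the sweep}

We prove Eq.~(\ref{amp}) by moving the time contour into the complex plane, following the idea of Landau and Dykhne (see Ref.~\cite{joye}). Constants may depend on $\omega_1,s_0,s_1,s_2$, and $T$ is large.

In the frame that follows the phase $\varphi$, the evolution is Eq.~(\ref{sys}) with $D=\delta-\nu(t)$ and both off-diagonal entries equal to $\Omega(t)$. Put $\Phi=\int_0^tD\,dt'$, $\tilde u=e^{i\Phi/2}u$ and $\tilde v=e^{-i\Phi/2}v$. Then
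\begin{equation}
\label{int}
\dot{\tilde u}=-\tfrac i2\Omega e^{i\Phi}\tilde v,\qquad\dot{\tilde v}=-\tfrac i2\Omega e^{-i\Phi}\tilde u .
\end{equation}
The $11$ entry of the propagator of this system, from $s=-s_2$ to $s=s_2$, has modulus $|a(\delta)|$.

\emph{The contour.} Let $\eta=(\ln T)^{-3}$. The coefficients of Eq.~(\ref{int}) continue analytically to a neighborhood of the rectangle $|{\rm Re}\,s|\le s_2$, $-\eta\le{\rm Im}\,s\le0$. We may therefore replace the real segment by the other three sides. Call the lower side $\Gamma$.

Consider $w(s)=\exp[-(s/s_1)^{2n}]$ in the strip $|{\rm Im}\,s|\le2\eta$. If $|s|\le s_1$, then $|w|\le e$. If $|s|>s_1$, the argument of $s^{2n}$ is $O(n\eta)=o(1)$, so $|w|\le\exp(-\frac12|s/s_1|^{2n})$. Thus $|w|\le e$ in the whole strip, and Cauchy's estimate gives $|w'|\le e/\eta$ on $\Gamma$. On the vertical sides $|w|\le e^{-T^3}$, since $(s_2/s_1)^{2n}$ grows faster than any power of $T$.

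In the rectangle $D=O(B)$ and $\Phi=O(T^{4/3})$. The propagators of Eq.~(\ref{int}) along the vertical sides therefore differ from the identity by $O(e^{-T^3/2})$. The propagator along $\Gamma$ has norm at most $e^{O(T^{4/3})}$, as is seen by returning to the variables $u,v$. If $a_\Gamma$ is its $11$ entry, then
\begin{equation}
\label{agamma}
|a(\delta)|=|a_\Gamma|+O(e^{-T^2}).
\end{equation}

\emph{The solution on $\Gamma$.} On the real segment $f'\ge\frac23$. Hence on $\Gamma$
\[
{\rm Im}\,D=B\eta f'({\rm Re}\,s)+O(B\eta^3)\ge y\equiv\tfrac12B\eta,
\]
and $y\to\infty$. Start with $v=0$ at the left end. Since $dt$ is real along $\Gamma$, Eq.~(\ref{grow}) applies with $A=e\omega_1$ and gives $r=O(1/y)$.

Let $r_0=\Omega/(2D)$. By Eq.~(\ref{ric}),
\[
\frac d{dt}(r-r_0)=iD(r-r_0)+\tfrac i2\Omega r^2-\dot r_0 .
\]
Here $\Omega r^2=O(y^{-2})$, and
\[
\dot r_0=O\left(\frac1{T\eta y}+\frac B{Ty^2}\right)=O(y^{-2}).
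\]
The homogeneous equation is damped at a rate of at least $y$, and initially $r-r_0=O(e^{-T^3})$. So $r-r_0=O(y^{-3})$ all along $\Gamma$. Now $d\ln\tilde u/dt=-\frac i2\Omega r$ and $Ty^{-3}=O(\ln^9T)$, which gives
\begin{equation}
\label{loga}
\ln|a_\Gamma|=\frac14\,{\rm Im}\int_\Gamma\frac{\Omega^2\,dt}{\delta-\nu(t)}+O(\ln^9T).
\end{equation}

\emph{The integral.} The relation $s=(3f-f^3)/2$ shows that $f$ is injective. The only pole of the integrand in the closed rectangle is therefore the real time $t_\delta$ at which $\nu=\delta$. It is simple and lies in $|s|\le s_0$.

Deform $\Gamma$ back to the real axis, passing below $t_\delta$. The vertical sides contribute $O(e^{-T^2})$, and the principal value along the real axis is real. The small half-circle contributes $i\pi$ times the residue, that is, $-i\pi\Omega(t_\delta)^2/\dot\nu(t_\delta)$. Hence
\[
\ln|a_\Gamma|^2=-\frac{\pi\Omega(t_\delta)^2}{2\dot\nu(t_\delta)}+O(\ln^9T).
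\]
Since $s_0<s_1$, we have $\Omega(t_\delta)^2=\omega_1^2[1+O(1/T)]$. Equations (\ref{lz}) and (\ref{agamma}) now give Eq.~(\ref{amp}).

\end{document}
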